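\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\boite}{\mbox{}\hfill\rule{2mm}{2mm}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Dirichlet problem for the planar conductivity equation
by comparison with Poisson integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}}
We give a short proof of the theorem of Baratchart, Fischer and Leblond that
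the Dirichlet problem for $\dv(\sigma\nabla U)=0$, with $L^p$ boundary data
and $\sigma\in W^{1,r}$, $r>2$, is well posed on Dini-smooth finitely connected
domains. A suitable choice of the additive constant in the conjugate function
turns the similarity principle into a pointwise bound of $U$ by a Poisson
integral, and the maximum principle takes care of the topology. The proof works
for all $1<p<\infty$. The results on conjugate functions and on the Neumann
problem are derived afterwards.

\section{Introduction}

Hardy classes of pseudoanalytic functions were applied to the Dirichlet problem
with $L^p$ data for the conductivity equation
\begin{equation}\label{div}
\dv(\sigma\nabla U)=0\quad\mbox{in }\Omega
\end{equation}
by Baratchart, Leblond, Rigat and Russ \cite{BLRR}, for Lipschitz $\sigma$ and
simply connected $\Omega$. Efendiev and Russ \cite{ER} considered doubly
connected domains. Baratchart, Fischer and Leblond \cite{BFL} then solved the
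problem on every Dini-smooth finitely connected domain, assuming that
\begin{equation}\label{hyp}
\sigma\in W^{1,r}(\Omega)\ \mbox{ for some } r>2,\qquad
0<c\leq\sigma\leq C<\infty,
\end{equation}
and that $r/(r-1)<p<\infty$. Our purpose is to give a simpler proof of this
result, which is \cite[Thm 3]{BFL}.

Function theory enters through the system
\begin{equation}\label{system}
\partial_xV=-\sigma\,\partial_yU,\qquad \partial_yV=\sigma\,\partial_xU,
\end{equation}
which says that $f=U+iV$ solves the conjugate Beltrami equation
$\dbar f=\nu\,\overline{\partial f}$ with $\nu=(1-\sigma)/(1+\sigma)$. The
proof in \cite{BFL} first develops the Hardy classes of that equation. One
Fredholm argument parametrizes them by holomorphic functions, and a second
solves the problem on the disk. A third passes to multiply connected domains,
with the help of a decomposition theorem, an analysis of periods, reflection
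across the boundary, and Sobolev estimates for equations with $VMO$
coefficients. Later, Baratchart, Borichev and Chaabi \cite{BBC} reached all
$1<p<\infty$, and even $r=2$, in the simply connected case. They use a
nonlinear converse to the similarity principle.

We replace these steps by one inequality. If $\Omega$ is bounded by circles
$\Gamma_0,\dots,\Gamma_n$ and $P_{\Gamma_j}$ is the ordinary Poisson integral
of $\Gamma_j$, then a solution with continuous boundary values $u$ satisfies
\begin{equation}\label{key}
|U|\leq C\sum_{j=0}^nP_{\Gamma_j}|u| .
\end{equation}
By the maximum principle, it is enough to treat a positive solution in a disk.
There the similarity principle gives $\sigma U+iV=e^sF$, with $F$ holomorphic
and $s$ bounded and real on the circle. The bound on $s$ does not depend on the
additive constant in $V$, so we may choose that constant to make $F$ positive
at a given point $z_0$. Then $|F(z_0)|=\re F(z_0)$, which is the Poisson
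integral of $e^{-s}\sigma u$, and \eqref{key} follows. Existence, uniqueness
and non-tangential estimates are then obtained as for harmonic functions. The
argument needs no Fredholm theory, no periods, no theory of Hardy classes, and
no estimate of a gradient or a conjugate function at the boundary.

Several ingredients are borrowed. The similarity principle and its
normalization on the circle are classical \cite{BN,Vekua}, and they are basic
to \cite{BLRR,BFL,BBC}. Extending $\sigma$ and solving one problem for each
boundary circle is an idea of \cite{BFL}; we use these solutions only as
majorants. Passing from continuous to $L^p$ data by a maximal inequality is
standard, see {\it e.g.} \cite{Kenig}. Estimates of the same nature as
\eqref{key} are known for various classes of elliptic operators, through
estimates of Green functions \cite{GW,CZ,Ancona,IR}, and we use none of them.
Our contribution is the derivation of \eqref{key} sketched above, which we have
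not seen elsewhere, and the resulting proof.

Section \ref{sec:not} fixes notation and lists the textbook facts we need.
Inequality \eqref{key} is proved in Section \ref{sec:comp}, and the main
theorem in Section \ref{sec:main}. Sections \ref{sec:conj} and \ref{sec:neu},
on which that proof does not depend, recover the companion results
\cite[Thms 4, 5]{BFL} on conjugate functions and the Neumann problem. Section
\ref{sec:concl} contains final comments. Two routine verifications, and an
example concerning $r=\infty$, are placed in the Appendix.

\section{Notations and preliminaries}\label{sec:not}

We write $\D_{a,\rho}$ and $\T_{a,\rho}$ for the open disk and the circle of
center $a$ and radius $\rho$, dropping $a$ if it is $0$ and then $\rho$ if it
is $1$. Area measure is $dm$, and $q'$ is the exponent conjugate to $q$.
Solutions and boundary data are real valued. We take $r<\infty$ in \eqref{hyp};
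for $r=\infty$ see Remark \ref{rinf}. We put
\[
b=\nabla\log\sigma\in L^r .
\]

\paragraph{Domains.}
A domain $\Omega\subsetneq\overline\C$ is \emph{Dini-smooth} if it is bounded
by finitely many disjoint Jordan curves $\Gamma_0,\dots,\Gamma_n$ in $\C$, each
parametrized with a nonvanishing Dini-continuous derivative. By Koebe's theorem
\cite[Sec. V.6]{Goluzin}, some conformal map $\varphi$ takes $\Omega$ onto a
\emph{circular domain}
\begin{equation}\label{circ}
\D\setminus\bigcup_{j=1}^n\overline\D_{a_j,r_j},
\end{equation}
the closed disks being disjoint and contained in $\D$. This map extends to a
$C^1$ diffeomorphism of the closures (Appendix \ref{app:conf}). When
$\infty\in\Omega$, distances are chordal, and Sobolev spaces and equation
\eqref{div} are defined through $\varphi$.

If $\Omega$ is the domain \eqref{circ}, let $\Gamma_0=\T$,
$\Gamma_j=\T_{a_j,r_j}$, and let $2\delta$ be the least distance between two of
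these circles ($\delta=1/2$ if $n=0$). Set
\[
\Omega_\varepsilon=\{z\in\Omega:\ \dist(z,\partial\Omega)>\varepsilon\}.
\]
For $0\leq\varepsilon<\delta$, this domain is bounded by disjoint circles
$\Gamma_{j,\varepsilon}$ concentric with the $\Gamma_j$. For general $\Omega$,
these sets are pulled back by $\varphi$. As in \cite{BFL}, we let
$\cU^p(\Omega)$ be the space of solutions to \eqref{div} such that
\[
\|U\|_p:=\sup_{k\geq1}\|U\|_{L^p(\partial\Omega_{\delta/k})}<\infty .
\]
For $\beta>1$ and $\xi\in\partial\Omega$, define
\[
R_\beta(\xi)=\{z\in\Omega:\ |z-\xi|<\beta\dist(z,\partial\Omega)\},\qquad
\cM_\beta U(\xi)=\sup_{R_\beta(\xi)}|U| .
\]
A non-tangential limit at $\xi$ is a limit within every $R_\beta(\xi)$. These
regions contain the usual truncated cones, of any aperture if $\beta$ is large.

Equation \eqref{div} is conformally invariant. Since $\varphi$ is a $C^1$
diffeomorphism up to the boundary, it also preserves \eqref{hyp}, all our norms
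up to equivalence, and the regions $R_\beta$ up to a change of $\beta$.
\emph{In the proofs we may therefore assume that $\Omega$ is the circular
domain \eqref{circ}.} We also extend $\log\sigma$ to a compactly supported
function in $W^{1,r}(\C)$ \cite[Thm 7.25]{GT}.

\paragraph{Solutions.}
As in \cite{BFL}, equation \eqref{div} is interpreted through Leibniz's rule.
Thus a \emph{solution} is a function $U\in L^{r'}_{loc}$ such that
$\Delta(\sigma U)=\dv(U\nabla\sigma)$ as distributions. The usual bootstrap,
written out in Appendix \ref{app:reg}, gives the following.

\begin{lemma}\label{reg}
Every solution lies in $W^{2,r}_{loc}$, hence is of class $C^1$. For open sets
$\cO\Subset\cO'\Subset\Omega$, there is a constant $C$ independent of $U$ such
that $\|U\|_{W^{2,r}(\cO)}\leq C\|U\|_{L^\infty(\cO')}$.
\end{lemma}

Solutions are therefore the same as $W^{1,2}_{loc}$ weak solutions. We use two
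facts about the latter, both true for any measurable $\sigma$ bounded above and
away from zero. Let $G$ be a bounded domain whose boundary consists of finitely
many disjoint circles.
\begin{itemize}
\item[(a)] A solution in $G$ which is continuous on $\overline G$ and
nonnegative on $\partial G$ is nonnegative in $G$ \cite[Thm 8.1]{GT}.
\item[(b)] Every continuous function on $\partial G$ extends continuously to
$\overline G$ as a solution in $G$ \cite[Thm 8.30]{GT}.
\end{itemize}

If $U$ is a solution, the form
\begin{equation}\label{form}
\sigma\,(\partial_xU\,dy-\partial_yU\,dx)
\end{equation}
is continuous and closed. A primitive $V$ of it, that is, a $C^1$ function
satisfying \eqref{system}, is called a \emph{conjugate} of $U$. On a disk, a
conjugate always exists.

\paragraph{Poisson integrals.}
For a circle $\Gamma=\T_{a,\rho}$ and $z$ on either side of it, put
\[
P_\Gamma h(z)=\frac1{2\pi\rho}\int_\Gamma
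\frac{\bigl|\rho^2-|z-a|^2\bigr|}{|z-\xi|^2}\,h(\xi)\,|d\xi| .
\]
On $\Omega_\varepsilon$ we set
$\cP_\varepsilon h=\sum_{j=0}^nP_{\Gamma_{j,\varepsilon}}h$, and $\cP=\cP_0$.
Then
\begin{equation}\label{HL}
\|\cM_\beta(\cP h)\|_{L^p(\partial\Omega)}\leq
C(\Omega,p,\beta)\,\|h\|_{L^p(\partial\Omega)},\qquad 1<p<\infty .
\end{equation}
Indeed, the bound for $\cM_\beta(P_{\Gamma_j}h)$ on $\Gamma_j$ is the
Hardy--Littlewood maximal theorem \cite[Ch. I]{Garnett}. If $\xi$ lies on
another circle, then $R_\beta(\xi)$ is at distance at least $2\delta/(1+\beta)$
from $\Gamma_j$, so the kernel of $P_{\Gamma_j}$ is bounded there.

\section{A comparison theorem}\label{sec:comp}

In the next two statements, $\sigma$ satisfies \eqref{hyp} on $\D$. We begin
with the similarity principle, compare \cite[Sec. 4.2]{BLRR} and
\cite[Lem. 3.1]{BBC}. What matters to us is that $K$ depends on none of $U$,
$V$, $G$, $\rho$.

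\begin{lemma}\label{sim}
Let $0<\rho\leq1$, and let $U,V\in C^1(G)$ satisfy \eqref{system} on an open
set $G\subset\D_\rho$. Then
\[
w:=\sigma U+iV=e^sF\quad\mbox{in }G,
\]
where $F$ is holomorphic in $G$, while $s$ is continuous on
$\overline\D_\rho$, real on $\T_\rho$, and
$|s|\leq K:=C_r\|b\|_{L^r(\D)}$. Here $C_r$ depends only on $r$.
\end{lemma}
{\it Proof.}
System \eqref{system} reads $\sigma\dbar U+i\dbar V=0$, so that
$\dbar w=U\dbar\sigma$. Let $\alpha=U\dbar\sigma/w$ at points of $G$ where
$U\neq0$, and $\alpha=0$ elsewhere in $\C$. Then $\dbar w=\alpha w$ in $G$, and
$|\alpha|\leq|b|$ because $|w|\geq\sigma|U|$. The Cauchy transform
\[
\lambda(z)=\frac1\pi\int_G\frac{\alpha(\zeta)}{z-\zeta}\,dm(\zeta)
\]
lies in $W^{1,r}_{loc}(\C)$ and satisfies $\dbar\lambda=\alpha$
\cite[Ch. 4]{AIM}. It is continuous on $\C$, holomorphic off
$\overline\D_\rho$, and zero at infinity. Since $r'<2$, H\"older's inequality
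gives $|\lambda|\leq K/2$ for a suitable $C_r$. Put
\[
s(z)=\lambda(z)+\overline{\lambda(\rho^2/\bar z)} .
\]
Then $|s|\leq K$ and $s=2\re\lambda$ on $\T_\rho$. The second term is
holomorphic in $\D_\rho$, so $\dbar s=\alpha$ there. Hence $\dbar(e^{-s}w)=0$
in $G$, and $F=e^{-s}w$ is holomorphic by Weyl's lemma.
\boite

The following is the main step.

\begin{proposition}\label{disk}
If $U$ is a positive solution in $\D$ which is continuous on $\overline\D$,
then
\[
\sigma U\leq e^{2K}P_\T(\sigma U)\quad\mbox{in }\D .
\]
\end{proposition}
{\it Proof.}
Fix $z_0$ and $\rho$ with $|z_0|<\rho<1$, and let $V$ be a conjugate of $U$.
The function $w=\sigma U+iV$ has positive real part, and its principal argument
is
\[
\theta=\arctan\frac{V}{\sigma U}.
\]
If we add to $V$ a constant running from $-\infty$ to $+\infty$, the number
$P_{\T_\rho}\theta(z_0)$ varies continuously from $-\pi/2$ to $\pi/2$. Choose
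the constant so that $P_{\T_\rho}\theta(z_0)=0$.

Now write $w=e^sF$ in $G=\D_\rho$ by Lemma \ref{sim}. The function $\log w-s$
is a continuous logarithm of $F$ on $\overline\D_\rho$. Its imaginary part is
therefore harmonic in $\D_\rho$, and it equals $\theta$ on $\T_\rho$, so it
vanishes at $z_0$. In other words, $F(z_0)>0$. Since $\re F=e^{-s}\sigma U$ on
$\T_\rho$, we obtain
\begin{align*}
(\sigma U)(z_0)\leq|w(z_0)|\leq e^K|F(z_0)|&=e^K\re F(z_0)\\
&=e^KP_{\T_\rho}(e^{-s}\sigma U)(z_0)\leq e^{2K}P_{\T_\rho}(\sigma U)(z_0).
\end{align*}
It remains to let $\rho\to1$.
\boite

\begin{remark}
Choosing instead $V(z_0)=0$, we get
$(\sigma U)(z_0)=|w(z_0)|\geq e^{-K}\re F(z_0)$. This yields the reverse
inequality $\sigma U\geq e^{-2K}P_\T(\sigma U)$, which we shall not need.
\end{remark}

We return to the circular domain $\Omega$.

\begin{proposition}\label{comp}
There is a constant $C=C(\Omega,\sigma,r)$ such that, for every
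$0\leq\varepsilon<\delta$ and every solution $U$ in $\Omega_\varepsilon$ which
is continuous on $\overline{\Omega_\varepsilon}$,
\[
|U|\leq C\,\cP_\varepsilon|U|\quad\mbox{in }\Omega_\varepsilon .
\]
\end{proposition}
{\it Proof.}
The M\"obius maps
\begin{equation}\label{mob}
m_0(z)=(1-\varepsilon)z,\qquad
m_j(z)=a_j+\frac{r_j+\varepsilon}{z}\quad(1\leq j\leq n)
\end{equation}
send $\D$ onto the side $D_j$ of $\Gamma_{j,\varepsilon}$ that contains
$\Omega_\varepsilon$. As $b$ has compact support,
$|m_j'|\circ m_j^{-1}$ is bounded on that support, uniformly in $\varepsilon$.
By a change of variable, $\|\nabla\log(\sigma\circ m_j)\|_{L^r(\D)}$ is also
bounded uniformly in $\varepsilon$. Thus (a), (b) and Proposition \ref{disk}
transfer to $D_j$, with a constant independent of $\varepsilon$.

Given $\eta>0$, let $U_j$ be the solution in $D_j$ with boundary values
$|U|+\eta$ on $\Gamma_{j,\varepsilon}$. It satisfies $U_j\geq\eta$ by (a). Hence
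the two solutions $\sum_jU_j\pm U$ are nonnegative on
$\partial\Omega_\varepsilon$, and so in $\Omega_\varepsilon$. By Proposition
\ref{disk},
\[
|U|\leq\sum_{j=0}^nU_j\leq
C\sum_{j=0}^n\bigl(P_{\Gamma_{j,\varepsilon}}|U|+\eta\bigr),
\]
and we let $\eta\to0$.
\boite

\section{The Dirichlet problem}

\subsection{Dirichlet problem for the conductivity equation}\label{sec:main}

For $p>r'$, the following is \cite[Thm 3]{BFL}.

\begin{theorem}\label{main}
Let $\Omega$ be a Dini-smooth domain, let $\sigma$ satisfy \eqref{hyp}, and let
$1<p<\infty$. Every $u\in L^p(\partial\Omega)$ is the non-tangential limit a.e.
of exactly one $U\in\cU^p(\Omega)$. For each $\beta>1$ and each open set
$\cO\Subset\Omega$, we have
\begin{align}
\|U\|_p+\|\cM_\beta U\|_{L^p(\partial\Omega)}
&\leq C(\Omega,\sigma,r,p,\beta)\,\|u\|_{L^p(\partial\Omega)},\label{nt}\\
\|U\|_{W^{2,r}(\cO)}
&\leq C(\cO,\Omega,\sigma,r,p)\,\|u\|_{L^p(\partial\Omega)}.\label{int}
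\end{align}
\end{theorem}
{\it Proof.}
Take continuous functions $u_k$ tending to $u$ in $L^p(\partial\Omega)$, and
let $U_k$ be the corresponding solutions given by (b). Proposition \ref{comp}
yields $|U_k|\leq C\cP|u_k|$ and $|U_k-U_l|\leq C\cP|u_k-u_l|$. Hence $U_k$
converges locally uniformly to a solution $U$, and
\begin{equation}\label{dom}
|U|\leq C\,\cP|u|,\qquad |U-U_k|\leq C\,\cP|u-u_k| .
\end{equation}
The first inequality gives \eqref{int} by Lemma \ref{reg}, and the bound on
$\cM_\beta U$ by \eqref{HL}. The bound on $\|U\|_p$ follows, since for
$0<\varepsilon\leq\delta$ the point at distance $\varepsilon$ from $\xi$ on the
inner normal belongs to $R_\beta(\xi)$.

Next, as $U_k$ is continuous on $\overline\Omega$,
\[
\limsup_{R_\beta(\xi)\ni z\to\xi}|U(z)-u(\xi)|\leq
\cM_\beta(U-U_k)(\xi)+|u_k(\xi)-u(\xi)| .
\]
By \eqref{dom} and \eqref{HL}, the right side tends to $0$ in
$L^p(\partial\Omega)$, hence a.e. along a subsequence. So the left side
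vanishes a.e. Taking $\beta=2,3,\dots$ shows that $u$ is the non-tangential
limit of $U$.

For uniqueness, let $U\in\cU^p(\Omega)$ have non-tangential limit $0$ a.e. Let
$g_k(\xi)$ be the value of $U$ at distance $\delta/k$ from
$\xi\in\partial\Omega$ on the inner normal. The functions $g_k$ tend to $0$
a.e. and are bounded in $L^p(\partial\Omega)$. Since $p>1$, they tend to $0$ in
$L^1(\partial\Omega)$, by Egorov's theorem and H\"older's inequality. For fixed
$z\in\Omega$ and large $k$, Proposition \ref{comp} now gives
\[
|U(z)|\leq C\,\cP_{\delta/k}|U|(z)\leq C(z)\,\|g_k\|_{L^1(\partial\Omega)}
\longrightarrow0 .
\]
Thus $U\equiv0$.
\boite

\begin{remark}\label{rinf}
The hypotheses of \cite{BFL} allow $r=\infty$, with solutions in $L^p_{loc}$.
In that case Theorem \ref{main} applies with every large finite $r$. It gives
existence, uniqueness, \eqref{nt}, and \eqref{int} with every finite exponent.
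This is the only possible reading of \eqref{int} at the endpoint: for Lipschitz
$\sigma$, solutions need not lie in $W^{2,\infty}_{loc}$, as we show in
Appendix \ref{app:ex}.
\end{remark}

\subsection{Conjugate functions}\label{sec:conj}

Boundaries are oriented with the domain on their left, and $\partial_t$,
$\partial_n$ are the tangential and outer normal derivatives. The
\emph{fluxes} of a solution $U$ in $\Omega$ are
\[
\Phi_j(U)=\int_{\Gamma_{j,\varepsilon}}\sigma\,\partial_nU\,|dz|,\qquad
0\leq j\leq n,\quad 0<\varepsilon<\delta .
\]
They are the periods of the closed form \eqref{form}. Hence they do not depend
on $\varepsilon$, their sum is zero, and they all vanish if and only if $U$ has
a conjugate $V$ in $\Omega$. In that case $V$ is a solution for the
conductivity $1/\sigma$, with conjugate $-U$. We also record Green's formula:
\begin{equation}\label{green}
\int_{\Omega_\varepsilon}\sigma\nabla U\cdot\nabla\phi\,dm=
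\int_{\partial\Omega_\varepsilon}\phi\,\sigma\,\partial_nU\,|dz|,\qquad
\phi\in C^1(\Omega).
\end{equation}
Let $\cS_\sigma$ be the space of solutions which are continuous on
$\overline\Omega$ and constant on each $\Gamma_j$. It has dimension $n+1$, by
(a) and (b). The next lemma is the part of \cite[Prop. 4]{BFL} that we need.

\begin{lemma}\label{flux}
A member of $\cS_\sigma$ with zero fluxes is constant. Any $n+1$ real numbers
with sum zero are the fluxes of a member of $\cS_\sigma$, and also of a
solution in $C^1(\overline\Omega)$.
\end{lemma}
{\it Proof.}
Let $Y\in\cS_\sigma$ have zero fluxes and boundary values $c_0,\dots,c_n$. Let
$\psi\in C^1(\R)$ be nondecreasing, and constant near each $c_j$. For small
$\varepsilon$, \eqref{green} gives
\[
\int_{\Omega_\varepsilon}\sigma\,\psi'(Y)|\nabla Y|^2\,dm
=\sum_j\psi(c_j)\Phi_j(Y)=0 .
\]
As $\psi$ is arbitrary, $Y$ takes only the values $c_j$ on the open set
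$\{\nabla Y\neq0\}$, which must then be empty. So the flux map on $\cS_\sigma$
has a one-dimensional kernel, and therefore has rank $n$. For the last
assertion, apply this to a slightly larger domain, bounded by circles
concentric with the $\Gamma_j$, and use Lemma \ref{reg}.
\boite

\begin{theorem}\label{conj}
Under the assumptions of Theorem \ref{main}, every $U\in\cU^p(\Omega)$ has a
non-tangential limit $u\in L^p(\partial\Omega)$. It has a conjugate $V$ if and
only if its fluxes vanish. In that case $\|V\|_p<\infty$, $V$ has a
non-tangential limit $v$, and under the normalization
$\int_{\partial\Omega}v\,|dz|=0$,
\[
\|v\|_{L^p(\partial\Omega)}\leq
C(\Omega,\sigma,r,p)\,\|u\|_{L^p(\partial\Omega)} .
\]
\end{theorem}
{\it Proof.}
By Lemma \ref{flux}, we can cancel the fluxes of $U$ by subtracting a solution
in $C^1(\overline\Omega)$. So we assume that they vanish. Let $V$ be the
conjugate that vanishes at a fixed point of $\Omega$, and put $w=\sigma U+iV$.

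Fix $j$, and move $\Gamma_j$ to $\T$ by the map \eqref{mob} with
$\varepsilon=0$. The circles $\Gamma_{j,\delta/k}$ become circles
$\T_{\rho_k}$, with $\rho_k$ increasing to $1$. Put
$A=\max_{\T_{\rho_1}}|w|$. Given $\rho\in[\rho_2,1]$, write $w=e^sF$ on
$G=\{\rho_1<|z|<\rho\}$ by Lemma \ref{sim}. Split the Laurent series of $F$ as
$F_++F_-$, where $F_+$ contains the strictly positive powers. Cauchy's
estimates on $\T_{\rho_1}$ give
\[
|F_-(z)|\leq\frac{e^KA}{1-\rho_1/\rho_2},\qquad|z|\geq\rho_2 .
\]

First take $\rho=\rho_k$, $k\geq2$. On $\T_\rho$ we have
$\re F=e^{-s}\sigma U$. Since $F_+(0)=0$, the theorem of M. Riesz
\cite[Thm 4.1]{Duren} gives
$\|F_+\|_{L^p(\T_\rho)}\leq C_p\|\re F_+\|_{L^p(\T_\rho)}$. Hence
\begin{equation}\label{wk}
\|w\|_{L^p(\T_{\rho_k})}\leq C\,(\|U\|_p+A)
\end{equation}
with $C$ independent of $k$. As $j$ is arbitrary, $\|V\|_p<\infty$.

Now take $\rho=1$. By \eqref{wk}, $F_+$ belongs to the classical Hardy space
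$H^p(\D)$, so it has non-tangential limits in $L^p(\T)$
\cite[Thms 1.5, 2.2]{Duren}. The same is then true of $U$ and $V$, because
$F_-$, $s$ and $\sigma$ are continuous up to $\T$.

Thus $U$ is the solution that Theorem \ref{main} associates with $u$. From
\eqref{nt}, \eqref{int} and integration of \eqref{system}, we get
$\|U\|_p+A\leq C\|u\|_{L^p(\partial\Omega)}$. Fatou's lemma in \eqref{wk} gives
the bound on $v$, and subtracting its mean changes only the constant.
\boite

Theorems \ref{main} and \ref{conj} describe which $u\in L^p(\partial\Omega)$
are boundary values of $\re f$, where $f$ solves the conjugate Beltrami
equation and $\|f\|_p<\infty$. This is the content of \cite[Thm 4]{BFL}.

\subsection{Neumann problem for the conductivity equation}\label{sec:neu}

Let $W^{-1,p}(\partial\Omega)$ be the dual of $W^{1,p'}(\partial\Omega)$. For
$U\in\cU^p(\Omega)$ we define, following \cite{BFL},
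\[
\langle\sigma\partial_nU,\phi\rangle=\lim_{\varepsilon\to0}
\int_{\Omega_\varepsilon}\sigma\nabla U\cdot\nabla\phi\,dm,\qquad
\phi\in C^1(\overline\Omega).
\]
To see that the limit exists, choose a solution $Y\in C^1(\overline\Omega)$
with the same fluxes as $U$. Let $V$ be a conjugate of $U-Y$, with boundary
values $v$. By Theorem \ref{conj}, and Theorem \ref{main} for $1/\sigma$, we
have $\cM_\beta V\in L^p(\partial\Omega)$. So \eqref{green}, an integration by
parts and dominated convergence give
\begin{equation}\label{normal}
\langle\sigma\partial_nU,\phi\rangle=
\int_{\partial\Omega}\bigl(\phi\,\sigma\partial_nY-v\,\partial_t\phi\bigr)|dz| .
\end{equation}
In particular $\sigma\partial_nU\in W^{-1,p}(\partial\Omega)$. By
\eqref{green}, its value on the indicator function of $\Gamma_j$ is
$\Phi_j(U)$.

\begin{theorem}\label{neu}
Under the assumptions of Theorem \ref{main}, let
$g\in W^{-1,p}(\partial\Omega)$ satisfy $\langle g,1\rangle=0$. Then
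$g=\sigma\partial_nU$ for some $U\in\cU^p(\Omega)$, and any two such functions
differ by a constant.
\end{theorem}
{\it Proof.}
We reduce to a Dirichlet problem for the conjugate, as is done in
\cite[Thm 5]{BFL}. Subtracting $\sigma\partial_nY$, with
$Y\in C^1(\overline\Omega)$ given by Lemma \ref{flux}, we may assume that $g$
annihilates the indicator of each $\Gamma_j$. Then $g=\partial_tv$ for some
$v\in L^p(\partial\Omega)$. Let $V$ solve the Dirichlet problem with
conductivity $1/\sigma$ and data $v$. Adding a member of $\cS_{1/\sigma}$, we
cancel the fluxes of $V$ without changing $\partial_tv$. By Theorem \ref{conj},
$V$ then has a conjugate $-U$ with $U\in\cU^p(\Omega)$, and
$\sigma\partial_nU=g$ by \eqref{normal}.

If $\sigma\partial_nU=0$, the fluxes of $U$ vanish, so it has a conjugate $V$.
By \eqref{normal}, $v$ is constant on each $\Gamma_j$. Hence
$V\in\cS_{1/\sigma}$, by uniqueness in Theorem \ref{main}. Since $V$ has a
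conjugate, its fluxes vanish. Lemma \ref{flux} shows that $V$ is constant, and
then so is $U$.
\boite

\section{Conclusion}\label{sec:concl}

Near the boundary, the proof of Theorem \ref{main} uses the regularity of
$\sigma$ only through the constant $K$ of Lemma \ref{sim}, and it handles the
topology of $\Omega$ by one application of the maximum principle. Periods and
the theorem of M. Riesz are needed only when one asks about conjugate
functions. The method depends on the boundedness of $s$, so it does not reach
the critical case $r=2$ of \cite{BBC}. We have not addressed the density and
approximation questions also studied in \cite{BFL}.

\bigskip
\noindent{\Large\bf Appendix}
\appendix

\section{Conformal maps onto circular domains}\label{app:conf}

Let $\psi_j$ map $\D$ conformally onto the side of $\Gamma_j$ that contains
$\Omega$. Since $\Gamma_j$ is Dini-smooth, $\psi_j$ extends to a $C^1$
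diffeomorphism of the closures, by the Kellogg--Warschawski theorem
\cite[Thm 3.5]{Pom}. The function $\varphi\circ\psi_j$ is univalent in an
annulus $\rho<|z|<1$. As $|z|\to1$, its values approach
$\partial\varphi(\Omega)$, hence a single boundary circle by connectedness. By
Schwarz reflection, it extends holomorphically across $\T$. It has no critical
point on $\T$, since the image of the annulus lies on one side of that circle.

Thus $\varphi$ extends to a local $C^1$ diffeomorphism from $\overline\Omega$
to $\overline{\varphi(\Omega)}$. The extension is injective because it is open
and injective on the interior, and it is onto by compactness.
\boite

\section{Proof of Lemma \ref{reg}}\label{app:reg}

Suppose that $h=(h_k)\in L^q_{loc}$ with $q\geq r'$, and that
\[
\Delta h_k=\dv X_k,\qquad |X_k|\leq|b|\,|h| .
\]
We claim that $h\in W^{1,r}_{loc}$. Put $N(z)=(2\pi)^{-1}\log|z|$. On a
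relatively compact disk $B$, the function $h_k$ differs from
$\nabla N*(X_k\mathbf 1_B)$ by a harmonic function. Now $X_k\in L^t(B)$ with
$1/t=1/q+1/r\leq1$, and $\nabla N\in L^\tau_{loc}$ for all $\tau<2$. By Young's
inequality, $h\in L^{\tilde q}_{loc}$ for every $\tilde q\in[1,\infty]$ such
that
\[
\frac1{\tilde q}>\frac1q-\Bigl(\frac12-\frac1r\Bigr).
\]
After finitely many such steps $h\in L^\infty_{loc}$. Then $X_k\in L^r_{loc}$,
and the Calder\'on--Zygmund inequality \cite[Thm 9.9]{GT} proves the claim.

Apply the claim first to $h=\sigma U$, with $X=hb$. This gives
$U\in W^{1,r}_{loc}$. We may then test \eqref{div} against $\phi/\sigma$, for
$\phi$ smooth with compact support, and we find $\Delta U=-b\cdot\nabla U$.
Apply the claim again to $h=\nabla U$, with $X_k=-(b\cdot h)e_k$, where
$e_1,e_2$ is the standard basis of $\R^2$. This gives $U\in W^{2,r}_{loc}$.

Finally, the bounded solutions in $\cO'$ form a closed subspace of
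$L^\infty(\cO')$. Restriction maps it into $W^{2,r}(\cO)$ and has a closed
graph, so it is bounded.
\boite

\section{An example with Lipschitz conductivity}\label{app:ex}

We justify the last assertion of Remark \ref{rinf}. On $\D$, let
$\ell(\rho e^{i\theta})=\rho\cos3\theta$ and $\sigma=e^{\tau\ell}$, which is
Lipschitz. For small $\tau>0$, the contraction principle in $L^\infty(\D)$
gives a solution $h$, of norm $O(\tau)$, to
\[
h=-\tau\nabla\ell\cdot\bigl(e_1+\nabla N*(h\mathbf 1_\D)\bigr).
\]
Then $U=x+N*(h\mathbf 1_\D)$ lies in $C^1(\overline\D)$ and satisfies
$\Delta U=-\tau\nabla\ell\cdot\nabla U$. So it solves \eqref{div}, and
$\mu:=-2\tau\,\partial_xU(0)\neq0$. Put
\[
M(\rho)=\frac1\pi\int_0^{2\pi}U(\rho e^{i\theta})\cos2\theta\,d\theta .
\]
We have $\partial_x\ell=2\cos2\theta-\cos4\theta$, while $\partial_y\ell$ is
odd in $\theta$. Hence, as $\rho\to0$,
\[
\rho^{-3}\bigl(\rho^5(M/\rho^2)'\bigr)'=M''+\frac{M'}{\rho}-\frac{4M}{\rho^2}
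=\mu+o(1).
\]
Since $\rho^5(M/\rho^2)'=\rho^3M'-2\rho^2M\to0$, two integrations give
$M(\rho)\sim(\mu/4)\rho^2\log\rho$. If $U$ were in $W^{2,\infty}$ near $0$,
Taylor's formula would give $M(\rho)=O(\rho^2)$, a contradiction.
\boite

\end{document}
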